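\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand\ii{\mathrm{i}}
\newcommand\EE{\mathbb{E}}
\newcommand\Op{\mathrm{Op}}
\newcommand\Var{\mathrm{Var}}
\newcommand\Tr{\mathrm{Tr}}
\newcommand\cA{\mathcal{A}}
\newcommand\cC{\mathcal{C}}
\newcommand\cE{\mathcal{E}}
\newcommand\cL{\mathcal{L}}

\begin{document}
\title{Centre of mass decoherence due to time dilation:\\ the part that no frame removes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Time dilation decoheres the centre of mass of a falling composite object in the
laboratory frame, but hardly at all in the free-falling frame
[Di\'osi, arXiv:1507.05828]. I determine how much decoherence is left in the
\emph{best} frame, allowing observers in an arbitrary potential flow.
In uniform and tidal fields with any time dependence, an explicit expanding
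frame keeps the loss of purity below a time-independent bound of order
$(\Delta E/mc^2)^2$. The constant in this bound is optimal.

For a heavy object in a general field, the best purity lies between $\cC^2$ and
$\cC$, where $\cC$ is the mean squared visibility of two classical paths that
arrive at the same point. Both bounds are sharp. On Kepler orbits, and on other
periodic orbits whose period varies with energy, the best purity decays to its
absolute minimum: decoherence becomes complete in all frames.
\end{abstract}

\section{Introduction}
According to Pikovski, Zych, Costa and Brukner (PZCB) \cite{Pik15}, the internal
degrees of freedom of a composite object act as an environment for its own
centre of mass. The internal Hamiltonian $H_\ii$ contributes to the mass,
\begin{equation}
M=m+H_\ii/c^2 ,
\end{equation}
and so enters both the kinetic and the gravitational energy. In a uniform field
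$g$, a superposition of two heights $\Delta x$ apart loses its coherence in the
time $\hbar c^2/(\Delta E\,g\,\Delta x)$, where $\Delta E$ is the spread of
$H_\ii$.

Di\'osi \cite{Dio17} showed that this conclusion depends on the frame. A falling
gram-scale superposition that decoheres within a millisecond in the laboratory
stays coherent for any practical duration in the free-falling frame. He traced
the paradox to the split into centre-of-mass and internal subsystems, which
differs in the two frames. His calculation compares two frames in a uniform
field and neglects the spreading of the wave packets. It leaves open whether the
effect can always be transformed away, and what remains if it cannot.

I answer these questions within his Hamiltonian model by maximizing the
centre-of-mass purity over frames. There are three results.

First, in every field at most quadratic in position, there is a frame in which
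the superposition survives for \emph{all} times (Theorem~\ref{tidal}). For
Di\'osi's example the loss of purity never exceeds about $2\times10^{-43}$.
The frame has to expand or shear. Even in a uniform field, all rigid frames
eventually see complete decoherence.

Second, for a heavy object in a general field, the irremovable loss of purity is
fixed within a factor of two by one frame-independent number. I find it exactly
in the limits of small and large $\Delta E$ (Theorem~\ref{general}).

Third, free fall can produce complete decoherence in every frame. Bound Kepler
motion does so (Theorem~\ref{orbit}), although its tidal approximation never
does. The proofs are in the appendices.

\section{Debates, and the remaining question}
PZCB replied \cite{Pik17} that equal-time measurements in two frames are two
different experiments. A given interferometer whose arms differ by proper time
$s$ has the invariant visibility \cite{Zyc11,Pik15}
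\begin{equation}\label{V}
V(s)=\big|\Tr\,\rho_\ii\,e^{-iH_\ii s/\hbar}\big| ,
\end{equation}
where $\rho_\ii$ is the internal state. They agreed that the entanglement with
the internal motion depends on the choice of simultaneity. They also observed
that this choice plays no role for two prescribed paths with common end points.
That observation is the closest precursor of Theorem~\ref{general}.

Bonder, Okon and Sudarsky \cite{Bon15} noted that a product state can be
entangled in another inertial frame. Pang, Chen and Khalili \cite{Pan16}
related the loss of fringes to the motion of the screen. Anastopoulos and Hu
\cite{Ana18} showed that a uniform field merely shifts the position
distribution of a composite particle. Seveso and Paris \cite{Sev17} found that
gravity gradients, unlike uniform fields, change the information that position
carries about mass.

The closest work to Theorem~\ref{tidal} is that of Wood and Zych \cite{Woo21}.
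They constructed entangled Gaussian states whose mass components propagate
together. In a trap, a change of mass is known to act as a squeezing
\cite{Hau19}. The entanglement generated by free propagation has recently been
evaluated in \cite{Mat25}.

These works use prescribed frames or prescribed paths. To my knowledge, the
optimum over frames has not been determined. I borrow two tools for it: the
comoving scaling transformation of Niederer and Takagi \cite{Nie73,Tak91}, and
the semiclassical representation of the Loschmidt echo \cite{Van04,Com07}.

\section{Shortcut to arbitrary frames}
I take the Hamiltonian of \cite{Dio17} in $d$ dimensions, with a general
gravitational potential $\Phi$ and an optional supporting potential $mU$:
\begin{equation}\label{H}
H=\frac{p^2}{2M}+M\Phi(x,t)+mU(x,t)+H_\ii .
\end{equation}
Free fall means $U=0$. The spectrum of $H_\ii$ is discrete and bounded below.
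Its distinct eigenvalues $E$ have probabilities $w_E$ in $\rho_\ii$, and
$M_E=m+E/c^2>0$.

By a \emph{frame} I mean a family of observers with velocity field
$\nabla f(x,t)$, where $f$ is real and smooth in $x$. To leading order, their
surfaces of simultaneity are $t-f/c^2=\mathrm{const}$. Carrying the state to
such a surface multiplies it by the rest-energy phase $e^{-iMf/\hbar}$. This
replaces $p$ by $p-M\nabla f$.

Functions $f$ linear in $x$ give the \emph{rigid} frames of the extended Galilei
group \cite{Giu96} and their accelerated versions. The choice $f=-gtx$ is
Di\'osi's free-falling frame. Passing to comoving or rotated spatial coordinates
is a mass-independent unitary map, so it does not affect purity.

Let the initial state be the product $|\psi\rangle\langle\psi|\otimes\rho_\ii$
in some frame $f_0(x)$. The usual case is $f_0=0$, while $f_0=v_0\cdot x$
launches the object with velocity $v_0$. Let $\psi_E(t)$ solve the Schr\"odinger
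equation for mass $M_E$, with $\psi_E(0)=e^{iM_Ef_0/\hbar}\psi$. The
centre-of-mass state in the frame $f$ and its purity are
\begin{align}
\rho_f(t)&=\sum_E w_E\,e^{-iM_Ef/\hbar}|\psi_E\rangle\langle\psi_E|e^{iM_Ef/\hbar},\\
P_f(t)&=\sum_{E,E'}w_Ew_{E'}
\big|\langle\psi_{E'}|e^{-i(M_E-M_{E'})f/\hbar}|\psi_E\rangle\big|^2 .\label{Pf}
\end{align}
The best purity $P_*(t)=\sup_fP_f(t)$ is frame-independent by construction.
Equation (\ref{Pf}) gives at once
\begin{equation}\label{bhat}
P_{\min}\equiv\sum_Ew_E^2\;\le\;P_f\;\le\;P_*\;\le\;
\sum_{E,E'}w_Ew_{E'}\Big(\int|\psi_E|\,|\psi_{E'}|\,dx\Big)^2 .
\end{equation}
The value $P_{\min}$ corresponds to mutually orthogonal mass components. I call
this \emph{complete} decoherence.

\section{Uniform and tidal fields: survival for all times}
Choose any origin and any length $\ell$, and define
\begin{equation}
a=\frac{x/\ell+i\ell p/\hbar}{\sqrt2},\qquad N=a^\dagger\!\cdot a,\qquad
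K=\frac{x\cdot p+p\cdot x}{2\hbar}.
\end{equation}
Let $R$ run over the passive transformations, $R^\dagger aR=ua$ with $u$ a
unitary $d\times d$ matrix. Put
\begin{equation}
\cA^2=\sup_R\Var_{R\psi}K,\qquad
\bar m=e^{\langle\ln M\rangle},\qquad \delta^2=\Var(\ln M).
\end{equation}
The number $\cA$ measures the extent of $\psi$ in phase space. It is finite when
$\langle N^2\rangle$ is, because $K$ is quadratic and $R$ commutes with $N$. In
practice $\delta\approx\Delta E/mc^2$.

\begin{theorem}\label{tidal}
Let $U=0$ and $\Phi=\Phi_0(t)+g(t)\cdot x+\frac12x\cdot\Gamma(t)x$, with
continuous coefficients. Let $f_0$ be a polynomial of degree at most two.

(a) There is a frame $f$, quadratic in $x$, continuously differentiable in $t$
and equal to $f_0$ at $t=0$, such that for all $t$
\begin{equation}\label{forever}
\langle\phi(t)|\rho_f(t)|\phi(t)\rangle\ge1-\cA^2\delta^2,\qquad
P_f(t)\ge1-2\cA^2\delta^2 .
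\end{equation}
Here $\phi(t)$ is the wave function, in that frame, of a structureless particle
of mass $\bar m$ with the same initial state $\psi$.

(b) Let $\psi$ be the even superposition of two standing Gaussian packets with
position variance $\sigma^2$, centred at $\pm\Delta x/2$. With
$\ell=\sqrt2\sigma$,
\begin{equation}
\cA^2=\alpha^2\tanh\alpha^2+d/2,\qquad\alpha=\Delta x/4\sigma .
\end{equation}

(c) The constant in (\ref{forever}) is optimal. Take the state in (b),
$\Gamma=0$ and $f_0=0$. Keep the distribution of $\delta^{-1}\ln(M/\bar m)$
fixed as $\delta\to0$. Then
\begin{equation}
1-\limsup_{t\to\infty}P_*(t)=2\cA^2\delta^2\,(1+o(1)).
\end{equation}

(d) For $\Gamma=0$, $f_0=0$ and any $\psi$, the supremum of $P_f(t)$ over rigid
frames tends to $P_{\min}$ as $t\to\infty$.
\end{theorem}

The bound contains neither $t$, $g$ nor $\Gamma$. It covers focusing,
exponential stretching and parametric resonance. In a uniform field with
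$f_0=0$, the observers fall with the trajectory $\xi(t)$ of the origin and
recede from it:
\begin{equation}
\nabla f=\dot\xi+\frac{\Omega^2t}{1+\Omega^2t^2}\,(x-\xi),\qquad
\Omega=\frac{\hbar}{\bar m\ell^2}.
\end{equation}

Di\'osi's example has $m=1$\,g, $\sigma=10^{-8}$\,m and $\Delta x=10^{-6}$\,m.
A heat capacity of $1$\,J/K at $300$\,K gives
$\Delta E\approx1.1\times10^{-9}$\,J. Hence $\delta\approx1.2\times10^{-23}$,
$\cA^2\approx626$ and $1-P_f\lesssim2\times10^{-43}$ at all times.

In a uniform field the rigid frames fail only after a time of order
$1/\Omega\delta\sim10^{38}$\,s, in agreement with his practical conclusion.
Tides make the difference substantial. For a constant stretching tide of
terrestrial strength, I estimate in Appendix B that his frame loses purity
within about two hours. The bound (\ref{forever}) is unchanged.

\section{General fields: the invariant remainder}
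Let $\Phi$ and $U$ now be smooth, with all spatial derivatives of order two and
higher bounded on bounded time intervals. I take the heavy-mass limit
$m\to\infty$ at fixed $\psi$, $H_\ii$, $\rho_\ii$ and $t$. The PZCB decoherence
time is unaffected by this limit.

Let $X_t(y)$ solve $\ddot X=-\nabla(\Phi+U)$ with $X_0=y$ and
$\dot X_0=\nabla f_0(y)$. The proper time along this path, counted from the
initial surface of simultaneity, is
\begin{equation}\label{tau}
\tau(y)=t-\frac{S_t(y)}{c^2},\qquad
S_t(y)=f_0(y)+\int_0^t\Big(\tfrac12\dot X_s^2-\Phi(X_s,s)\Big)ds .
\end{equation}
Draw $y$ with density $|\psi(y)|^2$, so that $X=X_t(y)$ and $\tau$ become random
variables. Draw a second path independently, \emph{conditioned on the same end
point} $X$, and call its proper time $\tilde\tau$. Define
\begin{equation}
\cC(t)=\EE\,V^2(\tau-\tilde\tau).
\end{equation}
A change of frame replaces $\tau$ by $\tau_f=\tau+f(X)/c^2$, so it leaves $\cC$
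unchanged.

Away from caustics, the paths arriving at $x$ form countably many
\emph{streams} $j$. Their conditional probabilities $\pi_j(x)$ are proportional
to $|\psi(y_j)|^2/|\det\partial_yX_t(y_j)|$. Let $\Pi=\EE\max_j\pi_j(X)$ be the
weight of the locally dominant stream.

\begin{theorem}\label{general}
(a) For independent starting points $y,y'$,
\begin{equation}\label{limit}
\lim_{m\to\infty}P_f=P_f^\infty\equiv\EE\,V^2\big(\tau_f(y)-\tau_f(y')\big).
\end{equation}
The convergence is uniform over frames with any fixed bound on $|\nabla f|$.

(b) The best limiting purity $P_\infty=\sup_fP_f^\infty$ satisfies
\begin{equation}\label{sandwich}
\cC^2\le P_\infty\le\cC .
\end{equation}
In particular, $1-\cC\le1-P_\infty\le2(1-\cC)$.

(c) If $\Delta E$ and $\EE\tau^2$ are finite and $H_\ii$ is scaled to zero at
fixed probabilities, then
\begin{equation}\label{weak}
1-P_\infty=2(\Delta E/\hbar)^2\,\EE\,\Var(\tau|X)+o(\Delta E^2).
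\end{equation}

(d) Let $U=0$. For almost every $t$ one has $P_\infty\ge\Pi^2$. Moreover,
$P_\infty\to\Pi^2$ along any sequence of internal spectra and states for which
$V(s)\to0$ at every $s\ne0$.
\end{theorem}

Both sides of (\ref{sandwich}) are sharp. In the limit (c), $1-P_\infty$ and
$1-\cC$ agree to leading order. In the limit (d), $r$ streams of equal weight
give $\cC\to1/r$ and $P_\infty\to1/r^2$.

Suppose $V(s)<1$ for $s\ne0$. Then (\ref{sandwich}) says that \emph{the
decoherence can be transformed away if and only if the proper time is almost
surely a function of the end point}. This holds for Di\'osi's falling packets.
It also holds for the supported packets of PZCB while they are held apart.
Their proper-time difference becomes irremovable when they are brought together.

Gravity alone can make the streams overlap. Write
$\cE(y)=\frac12|\nabla f_0(y)|^2+\Phi(y)$ for the orbital energy per unit mass.

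\begin{theorem}\label{orbit}
Let $U=0$ and let $\Phi$ be static. Suppose that the paths starting in an open
set $O$ are periodic, with period $T(\cE(y))$ for a smooth function $T$. Suppose
that $\nabla_yT(\cE(y))\ne0$ almost everywhere in $O$. Let $\eta$ be the weight
of $|\psi|^2$ outside $O$. Then, for every internal state,
\begin{equation}
\limsup_{t\to\infty}P_\infty(t)\le P_{\min}+\eta^2 .
\end{equation}
If $\psi$ vanishes outside $O$, then $P_\infty(t)\to P_{\min}$.
\end{theorem}

One example is release from rest in a one-dimensional well with
$dT/d\cE\ne0$. Another is a satellite launched with $f_0=v_0\cdot x$ on ellipses
outside a smooth spherical planet. There $T\propto|\cE|^{-3/2}$ and
$\nabla\cE=\nabla\Phi\ne0$. The two closed-orbit potentials of Bertrand's
theorem thus realize the two extremes. Hooke's potential obeys
Theorem~\ref{tidal}, while Kepler's decoheres completely in every frame.

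\section{Epilogue}
Di\'osi's frame dependence extends well beyond his example. It removes all but
an explicit remainder of order $\delta^2$ in any tidal field, for all times. It
does not make time-dilation decoherence a mere convention, however. Paths that
meet with different proper times leave a loss of purity on which all frames
agree. This turns the two-path criterion of PZCB into a quantitative statement
about the reduced state of an arbitrary wave function.

All results concern the Hamiltonian (\ref{H}), and therefore non-relativistic
motion of the object and the observers. Limiting the observers' speeds preserves
every upper bound on purity. The lower bounds of Theorem~\ref{general} are
approached as that limit is relaxed.

Theorem~\ref{tidal} is exact at finite mass. Theorem~\ref{orbit} takes
$m\to\infty$ before $t\to\infty$, and it says nothing about recurrences at
finite mass. It is a statement of principle: a micrometre-sized state would need
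some $10^{16}$\,s to wind around a low Earth orbit. I have not treated
quasi-periodic or chaotic motion at long times.

\appendix
\section{Reduced dynamics in the expanding frame}
This appendix proves Theorem~\ref{tidal}.

\paragraph{Construction of the frame.}
Let $\xi(t)$ be the free-fall path with $\xi(0)=0$ and
$\dot\xi(0)=\nabla f_0(0)$. Let $S_t(0)$ be its action, as in (\ref{tau}), and
put $z=x-\xi$. The substitution
\begin{equation}\label{fall}
\psi_E(x,t)=e^{iM_E[\dot\xi\cdot z+S_t(0)]/\hbar}\,\tilde\psi_E(z,t)
\end{equation}
leaves a Schr\"odinger equation for $\tilde\psi_E$ with the potential
$\frac12M_Ez\cdot\Gamma z$.

Put $\lambda=M_E/\bar m$ and $q=\sqrt\lambda\,z/\ell$. In the variable $q$ the
equation reads
\begin{equation}
i\partial_t\tilde\psi=\Big(-\frac\Omega2\nabla_q^2
+\frac{q\cdot\Gamma q}{2\Omega}\Big)\tilde\psi ,
\end{equation}
and the initial phase factor is $e^{iq\cdot f_0''q/2\Omega}$. Neither depends on
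the mass. Their combined action is the metaplectic operator of a
mass-independent symplectic matrix with blocks
$\mathsf A,\mathsf B,\mathsf C,\mathsf D$.

Every symplectic matrix has the pre-Iwasawa decomposition \cite{Arv95}
\begin{equation}
\begin{pmatrix}\mathsf A&\mathsf B\\ \mathsf C&\mathsf D\end{pmatrix}
=\begin{pmatrix}1&0\\Q&1\end{pmatrix}
\begin{pmatrix}L&0\\0&L^{-1}\end{pmatrix}\mathsf R .
\end{equation}
Here $L=(\mathsf A\mathsf A^T+\mathsf B\mathsf B^T)^{1/2}$ is positive definite,
$Q=(\mathsf C\mathsf A^T+\mathsf D\mathsf B^T)L^{-2}$ is symmetric, and
$\mathsf R$ is orthogonal and symplectic. Up to a phase, the operator is
therefore $e^{iq\cdot Qq/2}\hat LR$. The factor $R$ is passive, and
$\hat L\chi(q)=(\det L)^{-1/2}\chi(L^{-1}q)$.

Since $q\cdot Qq=M_E\Omega\,z\cdot Qz/\hbar$, the first factor is a change of
frame. I choose
\begin{equation}
f(x,t)=S_t(0)+\dot\xi\cdot z+\tfrac12\Omega\,z\cdot Q(t)z .
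\end{equation}
This function is continuously differentiable in $t$ and equals $f_0$ at $t=0$.

The passage from $z/\ell$ to $q$ is implemented by the dilation
$D_\lambda\chi(r)=\lambda^{d/4}\chi(\sqrt\lambda\,r)$, that is,
$D_\lambda=e^{i(\ln\lambda)K/2}$. It commutes with $\hat L$. In the frame $f$,
the mass components are thus, up to phases,
\begin{equation}\label{components}
\phi_E=\hat L\,D_\lambda RD_\lambda^\dagger\psi ,\qquad\phi=\hat LR\psi .
\end{equation}
All unbounded growth in time resides in $\hat L$, which is common to all masses.

\paragraph{Part (a).}
The angle $\angle(\chi,\chi')=\arccos|\langle\chi|\chi'\rangle|$ is a unitarily
invariant metric on rays. The Mandelstam--Tamm inequality \cite{Man45} states
that $\angle(e^{isK}\chi,\chi)\le|s|(\Var_\chi K)^{1/2}$. Inserting the
intermediate vector $\hat LD_\lambda R\psi$ gives
\begin{equation}
\angle(\phi_E,\phi)\le\angle(D_\lambda^\dagger\psi,\psi)
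+\angle(D_\lambda R\psi,R\psi)\le\cA\,|\ln\lambda| .
\end{equation}
Hence $|\langle\phi|\phi_E\rangle|^2\ge1-\cA^2\ln^2\lambda$. Averaging over $E$
proves the first inequality in (\ref{forever}). The second follows from
$\Tr\rho_f^2\ge\langle\phi|\rho_f|\phi\rangle^2$ and $F^2\ge2F-1$ for real $F$.

\paragraph{Part (b).}
We have $K=-\frac i2\sum_j(a_j^2-a_j^{\dagger2})$. Thus
$R^\dagger KR=\frac12(b+b^\dagger)$, where $b=\sum W_{jk}a_ja_k$ and $W=-iu^Tu$
is symmetric and unitary. It follows that $[b,b^\dagger]=4N+2d$.

The state $\psi$ is an even superposition of coherent states with amplitudes
$\pm\alpha$ along one axis. It is therefore an eigenvector of every such $b$.
Consequently, for all $R$,
\begin{equation}
\Var_{R\psi}K=\tfrac14\langle[b,b^\dagger]\rangle=\langle N\rangle+d/2,
\qquad\langle N\rangle=\alpha^2\tanh\alpha^2 .
\end{equation}

\paragraph{Part (c).}
For $\Gamma=0$ and $f_0=0$ one finds $L=\sqrt{1+\Omega^2t^2}$, $Q=\Omega t/L^2$
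and $R=e^{-i\theta N}$ with $\tan\theta=\Omega t$. As $t\to\infty$, $R$ tends
strongly to the Fourier transformation, which reverses the sign of $K$. By
(\ref{components}), $\hat L^{-1}\phi_E\to e^{i(\ln\lambda)K}\hat\psi$, where
$\hat\psi$ is the Fourier transform of $\psi$.

Dilations commute with taking the modulus. With $\chi=|\hat\psi|$, the bound
(\ref{bhat}) therefore gives
\begin{equation}\label{late}
\limsup_{t\to\infty}P_*\le\sum_{E,E'}w_Ew_{E'}
\big|\langle\chi|e^{i\ln(M_E/M_{E'})K}|\chi\rangle\big|^2 .
\end{equation}
The function $\hat\psi$ is real and of Schwartz class, so
$K\chi=\mathrm{sgn}(\hat\psi)K\hat\psi$. The mean of $K$ vanishes in real wave
functions. Hence $\Var_\chi K=\Var_{\hat\psi}K=\cA^2$ by (b).

The quantity $1-|\langle\chi|e^{isK}|\chi\rangle|^2$ is at most $\cA^2s^2$, and
is asymptotic to it as $s\to0$. Also
$\sum w_Ew_{E'}\ln^2(M_E/M_{E'})=2\delta^2$. By dominated convergence, the right
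side of (\ref{late}) is $1-2\cA^2\delta^2(1+o(1))$. Together with (a), this
proves (c).

\paragraph{Part (d).}
Write $\mathcal U_M=e^{-itp^2/2M\hbar}$. For linear $f$, (\ref{fall}) shows that
each overlap in (\ref{Pf}) has modulus
\begin{equation}
|\langle\psi|\mathcal U_{M'}^\dagger e^{ik\cdot x}\mathcal U_M|\psi\rangle|
=|\langle\psi|\mathcal U_{M'}^\dagger\mathcal U_M\,e^{ik\cdot(x+pt/M)}|\psi\rangle|
\end{equation}
for some $k$. The last exponential preserves the $L^1$ norm. For $M\ne M'$, the
kernel of $\mathcal U_{M'}^\dagger\mathcal U_M$ has modulus
$(2\pi\hbar t|M^{-1}-M'^{-1}|)^{-d/2}$.

The overlap thus tends to zero uniformly in $k$ if $\psi\in L^1\cap L^2$, and by
density for all $\psi\in L^2$. Dominated convergence in $E,E'$ completes the
proof.\qed

\section{Reduced dynamics of a heavy object}
This appendix proves Theorem~\ref{general}.

\paragraph{Part (a).}
Put $h=\hbar/m$ and $\epsilon=E/\hbar c^2$, so that $M_E=m(1+h\epsilon)$. Let
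$\Op$ denote Weyl quantization with $v=-ih\nabla$. Then
$ih\partial_t\psi_E=\Op(H_\epsilon)\psi_E$, where
\begin{equation}
H_\epsilon=H_0-h\epsilon\cL+O(h^2)v^2,\qquad
H_0=\tfrac12v^2+\Phi+U,\qquad\cL=\tfrac12v^2-\Phi .
\end{equation}
For a smooth compactly supported symbol $a(x,v)$, the composition formula
\cite[Ch.~4]{Zwo12} gives, in operator norm,
\begin{equation}
\frac ih\big[\Op(H_{\epsilon'})\Op(a)-\Op(a)\Op(H_\epsilon)\big]
=\Op\big(\dot a+i(\epsilon-\epsilon')\cL a\big)+O(h).
\end{equation}
Here $\dot a=v\cdot\nabla_xa-\nabla(\Phi+U)\cdot\nabla_va$.

Let $a_s$ solve $\partial_sa_s+\dot a_s+i(\epsilon-\epsilon')\cL a_s=0$ with
$a_t=a$. It is obtained by transport along the classical flow, and its support
stays in a compact set for $0\le s\le t$. The derivative of
$\langle\psi_{E'}(s)|\Op(a_s)|\psi_E(s)\rangle$ with respect to $s$ is then
$O(h)$.

Initially $\psi_E=e^{if_0/h}e^{i\epsilon f_0}\psi$. The operator
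$e^{-if_0/h}\Op(a_0)e^{if_0/h}$ tends strongly to multiplication by
$a_0(y,\nabla f_0(y))$. Therefore
\begin{equation}\label{echo}
\langle\psi_{E'}(t)|\Op(a)|\psi_E(t)\rangle\to
\EE\big[a(X_t,\dot X_t)\,e^{i(\epsilon-\epsilon')S_t}\big].
\end{equation}
This is the echo formula of \cite{Van04} for a perturbation of the mass.

Now take a real cutoff $\beta(x,v)$ equal to one on a large ball. Applying
(\ref{echo}) with $E=E'$ to $\beta$ and $\beta^2$ gives
$\|(1-\Op(\beta))\psi_E\|^2\to\EE(1-\beta)^2$, which can be made arbitrarily
small. For $F(x)\in C_c^\infty$ we have $F\,\Op(\beta)=\Op(F\beta)+O(h)$. Hence
(\ref{echo}) holds with $a=F(x)$.

In particular, the densities $|\psi_E|^2$ converge to the law of $X$ and are
tight. So (\ref{echo}) extends to all bounded continuous $F$. By the
Arzel\`a--Ascoli theorem, it holds uniformly on bounded equicontinuous families.
Taking $F=e^{-i(\epsilon-\epsilon')f}$ and summing over $E,E'$ yields
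\begin{equation}\label{sum}
P_f\to\sum_{E,E'}w_Ew_{E'}\big|\EE\,e^{-i\omega\tau_f}\big|^2,
\qquad\omega=(E-E')/\hbar .
\end{equation}
Since $V^2(s)=\sum w_Ew_{E'}e^{-i\omega s}$, this is (\ref{limit}).

The expression $P_f^\infty$ is continuous under convergence of $f(X)$ in
probability. Smooth compactly supported functions are dense in that sense. I may
therefore use measurable $f$ when computing $P_\infty$.

\paragraph{Part (b).}
For every $f$,
\begin{equation}\label{B}
\big|\EE\,e^{-i\omega\tau_f}\big|\le B_t(\omega)\equiv
\EE\,\big|\EE[e^{-i\omega\tau}|X]\big| .
\end{equation}
The Cauchy--Schwarz inequality gives
$B_t^2\le\EE\,e^{-i\omega(\tau-\tilde\tau)}$. Substitution into (\ref{sum})
proves $P_\infty\le\cC$.

For the lower bound, introduce the unit vectors
$|e_s\rangle=\sum_E\sqrt{w_E}\,e^{-iEs/\hbar}|E\rangle$ in an auxiliary space.
They obey $|\langle e_s|e_{s'}\rangle|=V(s-s')$. With
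$\varrho=\EE\,|e_{\tau_f}\rangle\langle e_{\tau_f}|$,
\begin{equation}\label{lower}
P_f^\infty=\Tr\varrho^2\ge\langle e_0|\varrho|e_0\rangle^2
=\big(\EE\,V^2(\tau_f)\big)^2 .
\end{equation}
At each $x$, the function $G_x(s)=\EE[V^2(\tau+s)|X=x]$ is continuous. Its
supremum is at least $\EE[V^2(\tau-\tilde\tau)|X=x]$, because this is an average
of its values.

Enumerate the rationals, and let $f(x)/c^2$ be the first one at which $G_x$ is
within $\varepsilon$ of its supremum. This $f$ is measurable and gives
$\EE V^2(\tau_f)\ge\cC-\varepsilon$. Letting $\varepsilon\to0$ in (\ref{lower})
proves $P_\infty\ge\cC^2$.

\paragraph{Part (c).}
We have $1-V^2(s)\le(s\Delta E/\hbar)^2$, with asymptotic equality under the
stated scaling. The choice $f=-c^2\EE[\tau|X]$ in (\ref{limit}) gives
\begin{equation}
1-P_\infty\le2(\Delta E/\hbar)^2\,\EE\Var(\tau|X).
\end{equation}
Conversely, $1-P_\infty\ge1-\cC$ and
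$\EE(\tau-\tilde\tau)^2=2\EE\Var(\tau|X)$. Dominated convergence gives
(\ref{weak}).

\paragraph{Part (d).}
I need the standard fact that focal points are isolated.

\begin{lemma}
Let the $d\times d$ matrix $Y(s)$ solve $\ddot Y=-\Phi''(X_s,s)Y$. Suppose that
initially $Y^T\dot Y$ is symmetric and $\ker Y\cap\ker\dot Y=0$. Then the zeros
of $\det Y$ are isolated.
\end{lemma}
\begin{proof}
Both conditions are conserved. If $Y(s_0)$ has a kernel of dimension $k$, they
imply that $\dot Y(s_0)$ maps it injectively into the orthogonal complement of
the range of $Y(s_0)$. In a basis adapted to the kernel, this gives
$\det Y(s)\sim\mathrm{const}\times(s-s_0)^k$ with a nonzero constant.
\end{proof}

Apply the lemma to $Y=\partial_yX_s$. By Fubini's theorem, for almost every $t$
the Jacobian of $X_t$ is nonzero almost everywhere. Fix such a $t$. Up to a null
set, countably many local inverses of $X_t$ then describe all streams. Denote
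their proper times by $\tau_j(x)$ and their velocities by $v_j(x)$.

Choose $f(x)=-c^2\tau_j(x)$ for a dominant stream $j$ at $x$. Then $\tau_f=0$
with probability at least $\Pi$, and (\ref{lower}) gives $P_\infty\ge\Pi^2$.

For the converse, let $\mu$ be the law of $X$. Equation (\ref{limit}) implies
\begin{equation}\label{streams}
P_\infty\le\iint\mu(dx)\mu(dx')\,\sup_s\sum_{j,k}\pi_j(x)\pi_k(x')\,
V^2\big(\tau_j(x)-\tau_k(x')+s\big).
\end{equation}
In free fall, the Hamilton--Jacobi relation gives $\nabla\tau_j=-v_j/c^2$.
Distinct streams through one point have distinct velocities, because the
phase-space flow is injective. So the difference of two distinct $\tau_j$ has
nonzero gradient, and its level sets are null. For almost every $(x,x')$, the
numbers $\tau_j(x)-\tau_k(x')$ are therefore pairwise distinct.

Take finitely many of these numbers, $s_1,\dots,s_n$. Along the given sequence,
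the Gram matrix of the vectors $e_{s_l}$ tends to the identity. Its norm bounds
$\sum_l|\langle e_{-s}|e_{s_l}\rangle|^2=\sum_lV^2(s_l+s)$ uniformly in $s$.
The omitted pairs $(j,k)$ can be given arbitrarily small total weight.

The integrand of (\ref{streams}) thus has upper limit at most
$\max_j\pi_j(x)\max_k\pi_k(x')$. It is bounded by one, so
$\limsup P_\infty\le\Pi^2$.\qed

\paragraph{Estimate for a rigid frame in a tide.}
For $\Phi=-\gamma^2x^2/2$ and $f_0=0$, one has
$S_t=\frac14\gamma y^2\sinh2\gamma t$. In the two-packet state, the spread of
$y^2$ is about $\sigma\Delta x$. By (\ref{limit}), Di\'osi's frame loses purity
when $\Delta E\,\gamma\sigma\Delta x\sinh2\gamma t\approx4\hbar c^2$. The
terrestrial value $\gamma\approx1.8\times10^{-3}$\,s$^{-1}$ gives
$t\approx6\times10^3$\,s.

\section{Complete decoherence on periodic orbits}
This appendix proves Theorem~\ref{orbit}. By (\ref{sum}) and (\ref{B}), it
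suffices to show that $\limsup_tB_t(\omega)\le\eta$ for each $\omega\ne0$. With
$\kappa=\omega/c^2$,
\begin{equation}
B_t(\omega)=\sup_{|F|\le1}\Big|\int|\psi(y)|^2F(X_t(y))\,e^{i\kappa S_t(y)}dy\Big|,
\end{equation}
where $F$ is measurable. Points outside $O$ contribute at most $\eta$. I show
that the integral over $O$ tends to zero uniformly in $F$.

\paragraph{Coordinates on the family of orbits.}
For $y\in O$ and $\vartheta\in\mathbb T=\mathbb R/\mathbb Z$, put
\begin{equation}
\nu=1/T,\qquad J=\int_0^T\dot X_s^2\,ds,\qquad
Z(y,\vartheta)=X_{\vartheta T}(y).
\end{equation}
Varying $J=\oint v\cdot dx$ over closed orbits and using Hamilton's equations
gives $dJ=T\,d\cE$. Hence $\nabla J\ne0$ almost everywhere, and the set where
$\kappa J\in2\pi\mathbb Z$ is null.

I claim that $\Xi(y,\vartheta)=(Z,\nu)$ has nonzero Jacobian almost everywhere.
Fix $y$ with $\nabla\nu\ne0$, so that $\ker d\nu=\ker d\cE$. Let
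$\zeta_1,\dots,\zeta_{d-1}$ be a basis of this kernel. The Jacobian vanishes
exactly when the matrix
\begin{equation}
Y(s)=\big(\partial_yX_s\,\zeta_1,\dots,\partial_yX_s\,\zeta_{d-1},\dot X_s\big)
\end{equation}
is singular at $s=\vartheta T$.

Its columns solve the equation in the lemma. Their initial data are
$(\zeta_l,f_0''\zeta_l)$ and $(\nabla f_0,-\nabla\Phi)$. Two data of the form
$(\zeta,f_0''\zeta)$ have zero Wronskian. The Wronskian of
$(\zeta,f_0''\zeta)$ with $(\nabla f_0,-\nabla\Phi)$ is $-d\cE(\zeta)$. It
vanishes for every $\zeta_l$, but not for all $\zeta$.

The $d$ initial data are thus independent, with vanishing mutual Wronskians. The
lemma leaves only finitely many singular $\vartheta$, which proves the claim.
Consequently the open set
\begin{equation}
\mathcal G=\{\nabla\nu\ne0,\ \kappa J\notin2\pi\mathbb Z,\ \det D\Xi\ne0\}
\subset O\times\mathbb T
\end{equation}
has full measure.

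\paragraph{Localization.}
For an amplitude $a(y,\vartheta)$, define
\begin{equation}
I_t[a]=\int_Oa(y,t\nu(y))\,F(X_t(y))\,e^{i\kappa S_t(y)}dy .
\end{equation}
If $b\in L^1(O;C(\mathbb T))$, then
$\int b(y,t\nu(y))\,dy\to\iint b\,dy\,d\vartheta$. For trigonometric polynomials
in $\vartheta$, this is the Riemann--Lebesgue lemma, since $\nabla\nu\ne0$ almost
everywhere. Fej\'er approximation gives the general case. Hence, for
$a\in C_c^\infty(\mathcal G)$,
\begin{equation}
\limsup_{t\to\infty}\sup_F\big|I_t[\,|\psi|^2-a\,]\big|
\le\iint\big|\,|\psi|^2-a\,\big|\,dy\,d\vartheta .
\end{equation}
The right side can be made arbitrarily small. By a partition of unity, it remains
to treat a smooth $a$ supported in one small patch of $\mathcal G$. I may assume
that $\Xi$ maps the patch diffeomorphically onto a ball times an interval, and
that $\vartheta$ is lifted to real values.

\paragraph{Sum over streams.}
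Use $(x,\nu)$ as coordinates on the patch. A path arrives at $x$ at time $t$ when
\begin{equation}\label{branch}
t\nu-\vartheta(x,\nu)=n
\end{equation}
for an integer $n$. For large $t$ the left side increases with $\nu$. It defines
$\nu_n(x)$, also for real $n$, with
$\partial_n\nu_n=(t-\partial_\nu\vartheta)^{-1}=O(1/t)$. Changing variables gives
\begin{equation}
I_t[a]=\int dx\,F(x)\sum_{n\in\mathbb Z}c_n\,e^{i\kappa S^{(n)}},\qquad
c_n=\frac{a}{|\det D\Xi|\,(t-\partial_\nu\vartheta)}\bigg|_{\nu=\nu_n}.
\end{equation}
Here $x$ ranges over a bounded set, and $O(t)$ terms are nonzero.

Since $\cL=\dot X^2-\cE$ along a path, the action of stream $n$ is
\begin{equation}
S^{(n)}=nJ-t\cE+\Sigma,\qquad\Sigma=f_0(y)+\int_0^{\vartheta T}\dot X_s^2\,ds ,
\end{equation}
evaluated at $(x,\nu_n)$. The function $\Sigma$ is smooth and independent of $t$.
Using $\partial_\nu\cE=\nu\,\partial_\nu J$ and (\ref{branch}), one finds
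\begin{equation}
\partial_nS^{(n)}=J+(\partial_\nu\Sigma-\vartheta\,\partial_\nu J)\,\partial_n\nu_n .
\end{equation}
Thus $S^{(n+1)}-S^{(n)}=J_n+O(1/t)$, where $J_n=J(x,\nu_n)$. Neighbouring streams
differ by the action of one revolution.

On the support of $a$, $|e^{i\kappa J}-1|$ is bounded away from zero. The numbers
$\tilde c_n=c_n/(e^{i\kappa J_n}-1)$ therefore satisfy $\tilde c_n=O(1/t)$ and
$\tilde c_n-\tilde c_{n-1}=O(1/t^2)$. Summation by parts yields
\begin{align}
\sum_nc_ne^{i\kappa S^{(n)}}
&=\sum_n\tilde c_n\big(e^{i\kappa S^{(n+1)}}-e^{i\kappa S^{(n)}}\big)+O(1/t)\nonumber\\
&=\sum_n(\tilde c_{n-1}-\tilde c_n)\,e^{i\kappa S^{(n)}}+O(1/t)=O(1/t),
\end{align}
uniformly in $x$. Hence $\sup_F|I_t[a]|\to0$, and
$\limsup_tB_t(\omega)\le\eta$. Dominated convergence in $E,E'$ gives
$\limsup_tP_\infty\le P_{\min}+\eta^2$. The diagonal terms of (\ref{sum}) give
$P_\infty\ge P_{\min}$.\qed

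\end{document}
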